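\documentclass[oneside,11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\mah}{\mathsf{m}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\allowdisplaybreaks\frenchspacing

\title{Dimer Models and Algebraic $\Z^d$-Actions}
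\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimer model on a periodic planar bipartite graph has the same entropy as the compact group of $\T$-valued solutions of its Kasteleyn equation. We explain this coincidence by an explicit continuous equivariant surjection from the first system onto the second which preserves the entropy of every invariant measure. The map exists whenever the Newton polygon of the graph has positive area, in particular for lozenge and domino tilings. If the characteristic polynomial has no zeros on the unit torus, the map is a measure-theoretic isomorphism.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}\label{s:intro}

The logarithmic Mahler measure of a nonzero Laurent polynomial $P$ in $d$ variables is
\begin{equation}\label{eq:mahler}
\mah(P)=\int_0^1\cdots\int_0^1\log\bigl|P(e^{2\pi it_1},\dots,e^{2\pi it_d})\bigr|\,dt_1\cdots dt_d .
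\end{equation}
For example, $\mah(1+u_1+u_2)\approx0.323$ and $\mah(1+u_1+u_2-u_1u_2)\approx0.583$. Each of these numbers is the entropy of two $\Z^2$-actions which seem to have nothing else in common: one acts on a space of tilings, the other on a compact connected group. There is such a pair of actions for every periodic planar bipartite graph.

\subsection{Two models}

The \textit{\textbf{dimer model}} on a periodic bipartite graph $G$ is the shift of finite type $Y$ formed by the perfect matchings of $G$. The honeycomb lattice gives the lozenge tilings of the plane, and the square lattice gives the domino tilings. If $G$ is planar, Kasteleyn's method \cite{Kas1,Kas2} attaches to it a signed adjacency matrix $K$ whose entries are Laurent polynomials, and the entropy of $Y$ is $\mah(\det K)$ (cf. \cite{CKP,KOS}). The two polynomials above are the determinants for lozenges and dominoes.

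The \textit{\textbf{algebraic model}} of $K$ is the group $X_K$ of all functions $x$ from the black vertices of $G$ to $\T=\R/\Z$ with $Kx=0$. For lozenges it is
$$
\{x\in\T^{\Z^2}:x_{\n}+x_{\n-\e_1}+x_{\n-\e_2}=0\enspace\text{for every}\enspace\n\in\Z^2\}.
$$
By the work of Lind, Schmidt and Ward \cite{LSW}, its entropy is again $\mah(\det K)$.

Coincidences of this kind have asked for an explanation since the paper of Burton and Pemantle \cite{BP}. Solomyak \cite{Sol} compared spanning trees with the harmonic model on finite regions. Schmidt and Verbitskiy \cite{SV} found a continuous equivariant map from the abelian sandpile model onto the harmonic model, and Shirai and Verbitskiy \cite{ShV} treated spanning forests of the infinite ladder. Li and Schmidt \cite{LiS} compared the two entropies for the shifts of restricted permutations of \cite{SS}, where the comparison is an inequality between a permanent and a determinant. As far as we know, no continuous equivariant map from a dimer model of the plane onto its algebraic model has been constructed, not even for lozenges. Temperley's correspondence with spanning trees does not provide one: it is confined to special graphs, it respects only a subgroup of the translations, and the further passage from trees to sandpiles is not local.

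In this paper we construct such maps. The method is taken from \cite{SV}. The Green's function $K^{-1}$ need not be summable, but $gK^{-1}$ is summable for suitable Laurent polynomials $g$, and convolution with it sends bounded integer configurations to $X_K$. What makes this effective for sandpiles is that recurrent configurations are coset representatives for the Laplacian. We show that perfect matchings are coset representatives for $K$, once a matching $M$ is encoded by a suitable integer function $v(M)$ on the white vertices. The encoding is local. For lozenges, if $M_\n\in\{0,1,2\}$ records the direction of the dimer at the black vertex $\n$, our map is
\begin{equation}\label{eq:lozenge}
M\longmapsto\frac{(1+u_1+u_1^2)^4}{1+u_1+u_2}\cdot v(M)\pmod 1,\qquad v(M)_\n=1_{\{M_\n\ge1\}}+1_{\{M_{\n-\e_1}=2\}}.
\end{equation}

We obtain three results. The first is that $M\mapsto gK^{-1}v(M)$ maps $Y$ \textit{onto} $X_K$ (Theorem \ref{t:onto}). This holds in every dimension $d\ge2$ and for arbitrary signs, provided only that a multiplier $g$ exists.

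The second is that, for planar graphs with Kasteleyn signs, the map preserves the entropy of every invariant measure (Theorem \ref{t:entropy}). The measures of maximal entropy on $Y$ are then exactly those which are sent to Haar measure. This applies to every periodic planar bipartite graph whose Newton polygon has positive area, and it yields the formula for the entropy of $Y$ without the asymptotic evaluation of any partition function. It also gives a continuous map from domino tilings onto the harmonic model.

The third is that the map is a measure-theoretic isomorphism if, in addition, $\det K$ has no zeros on the unit torus (Theorem \ref{t:iso}). Almost one-to-one homoclinic codings were known for special polynomials such as $3-u_1-u_2$ (cf. \cite{ES,LS}) and for dissipative sandpiles \cite{SV}.

The encoding $v$ also bears on a finite problem. Kuperberg \cite{Ku} studied the \textit{\textbf{Kasteleyn cokernel}} of a finite planar bipartite graph, an abelian group with as many elements as the graph has perfect matchings, and discussed whether the two can be put into a natural correspondence. Taylor \cite{Ta} constructed a simply transitive action for the graphs arising from Temperley's correspondence. Corollary \ref{c:bijection} gives one for every planar bipartite graph with a perfect matching.

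\subsection{Outline of the paper}

Section \ref{s:multipliers} introduces periodic graphs and the multipliers of their Green's functions. In Section \ref{s:algebraic} the multipliers are turned into maps from bounded integer configurations onto $X_K$. Section \ref{s:dimers} contains the encoding of matchings and the identity on which everything else rests. Surjectivity and preservation of entropy are proved in Section \ref{s:covers}, and the isomorphism theorem in Section \ref{s:expansive}. Section \ref{s:conclusions} lists what remains open.

\section{A Kasteleyn matrix and its $\ell^1$-multipliers}\label{s:multipliers}

Let $d\ge2$ and $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. We regard elements of $R_d$ as finitely supported functions on $\Z^d$, and let $R_d$ act on functions on $\Z^d$ by $(u^\m\cdot y)_\n=y_{\n-\m}$. We put $h^*(u)=h(u^{-1})$ and $\Sp^d=\{z\in\mathbb C^d:|z_1|=\dots=|z_d|=1\}$. For $t\in\T$, $|t|$ is the distance from $t$ to $0$.

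\begin{defi}\label{d:graph}
A \textit{periodic graph} $G$ consists of a set $B$ of black and a set $W$ of white vertices, each a copy of $\Z^d\times\{1,\dots,k\}$, a set of edges $e$, each joining a black vertex $b(e)$ to a white vertex $w(e)$, and a \textit{signing} $s(e)\in\{\pm1\}$. Parallel edges are allowed. We require that $\Z^d$ acts on the edges, compatibly with the translations of $B$ and $W$, with finitely many orbits and preserving $s$. The \textit{matrix} of $G$ is the operator
\begin{equation}\label{eq:K}
(Ky)_w=\sum_{\{e:\,w(e)=w\}}s(e)\,y_{b(e)},\qquad w\in W,
\end{equation}
acting on functions $y$ on $B$. It is a $k\times k$ matrix over $R_d$, and $P=\det K$ is the \textit{characteristic polynomial} of $G$.
\end{defi}

Every square matrix over $R_d$ arises in this way. We always assume that $P\ne0$. We fix an upper bound $\Delta\ge2$ for the degrees of the vertices, and an upper bound $R_0\ge1$ for the distance, in the maximum norm on $\Z^d$, between the two ends of an edge.

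We call $G$ \textit{plane} if $d=2$, if $G$ is connected and drawn $\Z^2$-periodically in $\R^2$ without crossings, and if $s$ satisfies the \textit{face condition}: the product of the signs along the boundary walk of a face is $(-1)^{\ell+1}$, where $2\ell$ is the length of that walk. Every connected bipartite graph drawn in this way, with equally many orbits of black and white vertices, has such a signing \cite{Kas2,KOS}.

\begin{theo}[\cite{KOS,MR}]\label{t:harnack}
If $G$ is plane and the Newton polygon of $P$ has positive area, then $P$ has at most two zeros in $\Sp^2$.
\end{theo}

Indeed, $P$ defines a Harnack curve by \cite[Section 5]{KOS}, and a Harnack curve is mapped at most two-to-one onto its amoeba by \cite{MR}.

\begin{defi}\label{d:multiplier}
An element $g\in R_d$ is a \textit{multiplier} of $P$ if $g$ and $P$ are coprime in $R_d$ and $g=P\cdot\omega$ for some $\omega\in\ell^1(\Z^d)$.
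\end{defi}

If $P$ has no zeros in $\Sp^d$, then $g=1$ is a multiplier by Wiener's lemma. For the Laplacian, the polynomials $g$ with $g/P\in\ell^1(\Z^d)$ were determined in \cite{SV}. The next statement is essentially contained in \cite{LSV1}; see \cite{LSV2} for larger zero sets.

\begin{prop}\label{p:multiplier}
If $P$ has only finitely many zeros in $\Sp^d$, then $P$ has a multiplier.
\end{prop}

\begin{proof}
We may assume that the zero set $U\subset\Sp^d$ is nonempty. Being a finite real algebraic set defined over $\mathbb Q$, it consists of points with algebraic coordinates. Choose primitive integer polynomials $q_1(u_1)$ and $q_2(u_2)$ which vanish on $U$. No prime element of $R_d$ divides both. By prime avoidance, the ideal $(q_1,q_2)$ therefore contains an element $g_0$ coprime to $P$.

By \L ojasiewicz's inequality there are $c,N>0$ with $|P(z)|\ge c\dist(z,U)^N$ on $\Sp^d$. Since $|g_0(z)|\le C\dist(z,U)$, the derivatives of order $j$ of $g_0^m/P$ are $O\bigl(\dist(z,U)^{m-j-N(j+1)}\bigr)$. For large $m$ the function $g_0^m/P$, extended by zero on $U$, is thus of class $C^d$. Its Fourier coefficients form an element $\omega\in\ell^1(\Z^d)$ with $P\cdot\omega=g_0^m$.
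\end{proof}

\begin{lemm}\label{l:cancel}
Let $g\in R_d$ be coprime to $P$ and let $t\in R_d^k$. If $gt\in KR_d^k$, then $t\in KR_d^k$.
\end{lemm}

\begin{proof}
If $gt=Ky$, then $g\adj(K)t=Py$. By unique factorization, $\adj(K)t=Py'$ for some $y'\in R_d^k$. Applying $K$ gives $Pt=PKy'$.
\end{proof}

\section{The algebraic model}\label{s:algebraic}

Throughout this section $g=P\cdot\omega$ is a multiplier of $P$. The \textit{algebraic model} of $G$ is the compact group
$$
X_K=\{x\in\T^B:Kx=0\}
$$
with the shift-action of $\Z^d$ and the normalized Haar measure $\lambda_K$. Under the pairing $\langle t,x\rangle=\sum_bt_bx_b$ its dual group is $N=R_d^k/K^\dagger R_d^k$, where $K^\dagger$ is the transpose of the operator \eqref{eq:K}. Note that $\det K^\dagger=P^*$, and that Lemma \ref{l:cancel} applies to $K^\dagger$ as well.

\subsection{Entropy}

\begin{prop}\label{p:haar}
The topological entropy of $X_K$ is $\mah(P)$, and $\lambda_K$ is the only invariant probability measure with this entropy.
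\end{prop}

\begin{proof}
The entropy formula is proved in \cite{LSW} for $k=1$; for matrices see \cite{EW}. By \cite[Theorems 19.5, 20.8 and 20.15]{DSAO}, uniqueness holds if every prime ideal associated with $N$ is principal and is not generated by a generalized cyclotomic polynomial.

Let $\mathfrak p$ be associated with $N$. Since $P^*$ annihilates $N$, the ideal $\mathfrak p$ contains a prime factor $p$ of $P^*$. If $\mathfrak p\ne(p)$, then by prime avoidance $\mathfrak p$ contains an element coprime to $P^*$. Such an element acts injectively on $N$ by Lemma \ref{l:cancel}, which is impossible. Hence $\mathfrak p=(p)$.

As $g^*=P^*\cdot\omega^*$ with $\omega^*\in\ell^1(\Z^d)$, the polynomial $g^*$ vanishes at every zero of $p$ in $\Sp^d$. If $p$ were generalized cyclotomic, these zeros would be Zariski dense in the variety of $p$, and $p$ would divide $g^*$. This contradicts coprimality.
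\end{proof}

\subsection{Symbolic covers of the algebraic model}

The matrix $\Omega=\omega\cdot\adj(K)$ has entries in $\ell^1(\Z^d)$ and satisfies $K\Omega=\Omega K=g$. Its columns, reduced modulo $1$, are summable homoclinic points of $X_K$. Following \cite{SV} we put
\begin{equation}\label{eq:xi}
\xi_g(z)=\Omega z\pmod1,\qquad z\in\ell^\infty(W,\Z).
\end{equation}
This is an equivariant homomorphism, and it is continuous for coordinate-wise convergence on every bounded subset of $\ell^\infty(W,\Z)$.

\begin{prop}\label{p:xi}
The map $\xi_g$ has the following properties.
\begin{enumerate}
\item $\xi_g(\ell^\infty(W,\Z))=X_K$;
\item $\xi_g(Ky)=0$ for every $y\in\ell^\infty(B,\Z)$;
\item if $t\in R_d^k\smallsetminus KR_d^k$, then $|\xi_g(t)_b|\ge1/\Delta$ for some $b\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
Both $K\Omega z=gz$ and $\Omega Ky=gy$ are integer-valued. This gives (2) and one inclusion in (1). If $x\in X_K$ has the lift $\hat x\in[0,1)^B$, then $K\hat x\in\ell^\infty(W,\Z)$ and $\xi_g(K\hat x)=gx$. Multiplication by $g$ maps $X_K$ onto itself, since it is dual to multiplication by $g^*$ on $N$, which is injective by Lemma \ref{l:cancel}. This proves (1).

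Suppose that $t\in R_d^k$ and that $|\xi_g(t)_b|<1/\Delta$ for all $b$. Write $\Omega t=y+y'$, where $y_b$ is an integer nearest to $(\Omega t)_b$. Since $\Omega t$ is summable, $y\in R_d^k$. The function $Ky'=gt-Ky$ is integer-valued and has absolute value less than $1$ everywhere. Hence $gt=Ky$, and $t\in KR_d^k$ by Lemma \ref{l:cancel}.
\end{proof}

\section{The dimer model}\label{s:dimers}

A signing of a finite or infinite bipartite graph is a \textit{Kasteleyn signing} if, for every perfect matching $M$, the product of the signs along every $M$-alternating cycle of length $2\ell$ is $(-1)^{\ell+1}$. Two parallel edges count as a cycle of length $2$. By Kasteleyn's theorem \cite{Kas2}, every finite planar bipartite graph has such a signing, and the signing of a plane periodic graph is a Kasteleyn signing.

\subsection{Finite graphs and their cokernels}\label{ss:finite}

In this subsection $B$ and $W$ are finite sets of the same size, and $K\colon\Z^B\longrightarrow\Z^W$ is the matrix \eqref{eq:K} of an arbitrary signed bipartite graph on them. We identify $B$ with $W$ in some fixed way. The \textit{sign} $\sgn(M)$ of a perfect matching $M$ is the sign of the permutation it defines, multiplied by $\prod_{e\in M}s(e)$. Thus $\det K=\sum_M\sgn(M)$, and the signing is a Kasteleyn signing precisely when all perfect matchings have the same sign.

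Choose a linear order on the edges at each black vertex. Let $\delta_w$ denote the unit vector at $w$, and put
\begin{equation}\label{eq:v}
\begin{gathered}
q(e)=\sum_{\{e':\,b(e')=b(e),\ e'<e\}}s(e')\,\delta_{w(e')},\qquad p(e)=q(e)+\min\{s(e),0\}\,\delta_{w(e)},\\
v(M)=\sum_{e\in M}p(e).
\end{gathered}
\end{equation}
In words, the column $K\delta_b$ is drawn as a lattice path in $\Z^W$ with one step for each edge at $b$, and $p(e)$ is the lower end of the step belonging to $e$.

\begin{theo}\label{t:identity}
For every coset $c\in\coker K=\Z^W/K\Z^B$,
$$
\sum_{\{M:\,v(M)\in c\}}\sgn(M)=
\begin{cases}
\det K/|\det K|&\text{if}\enspace\det K\ne0,\\
0&\text{if}\enspace\det K=0.
\end{cases}
$$
In particular, if $\det K\ne0$, then every coset contains $v(M)$ for some perfect matching $M$.
\end{theo}

\begin{proof}
Let $\chi$ be a character of $\coker K$, regarded as a character of $\Z^W$, and put $\chi_w=\chi(\delta_w)$. Define the matrix
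\begin{equation}\label{eq:Kchi}
K^\chi_{wb}=\sum_{\{e:\,b(e)=b,\ w(e)=w\}}s(e)\,\chi(p(e)).
\end{equation}
Expanding its determinant gives $\det K^\chi=\sum_M\sgn(M)\chi(v(M))$.

For either value of $s(e)$ one has
$$
\chi\bigl(q(e)+s(e)\delta_{w(e)}\bigr)-\chi(q(e))=s(e)\,\chi(p(e))\,(\chi_{w(e)}-1).
$$
When we sum over the edges at $b$, the left hand side telescopes, so that
\begin{equation}\label{eq:null}
\sum_{w\in W}(\chi_w-1)K^\chi_{wb}=\chi(K\delta_b)-1=0\qquad\text{for every}\enspace b\in B.
\end{equation}
Hence $\det K^\chi=0$ for every nontrivial $\chi$, while $\det K^\chi=\det K$ for the trivial character. If $\det K\ne0$, then $\coker K$ has order $|\det K|$, and the assertion follows by Fourier inversion. If $\det K=0$, the signed count is a finitely supported function on $\coker K$ whose Fourier transform vanishes identically.
\end{proof}

\begin{coro}\label{c:bijection}
Suppose that the graph has a perfect matching and carries a Kasteleyn signing. Then $M\mapsto v(M)+K\Z^B$ is a bijection from the set of perfect matchings onto $\coker K$. The resulting simply transitive action of $\coker K$ on the perfect matchings depends only on the signing and on the cyclic orders of the edges at the black vertices.
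\end{coro}

\begin{proof}
All perfect matchings have the same sign, so $\det K\ne0$, and by Theorem \ref{t:identity} each coset contains $v(M)$ for exactly one $M$. If the first edge $e_1$ at $b$ is moved to the last place, then $p(e)$ changes by $-s(e_1)\delta_{w(e_1)}$ modulo $K\delta_b$ for every edge $e$ at $b$. The bijection is therefore changed by a translation.
\end{proof}

\begin{rema}\label{r:fox}
The computation behind Theorem \ref{t:identity} is familiar in topology. The matrix \eqref{eq:Kchi} is the Fox Jacobian of a group presentation with one relator for each black vertex, and \eqref{eq:null} is the fundamental formula of the free differential calculus \cite{Fox}. The theorem parallels the computation of the Euler characteristic of Heegaard Floer homology in each $\mathrm{Spin}^c$ structure \cite{OS}, and Corollary \ref{c:bijection} parallels the case of strong Heegaard diagrams \cite{GL}. The use of cyclic orders is modelled on the rotor-router action on spanning trees \cite{HLMPPW}. We have not seen the identity applied to Kasteleyn cokernels or to dimer shifts.
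\end{rema}

\subsection{Periodic graphs}

We return to a periodic graph $G$. Its \textit{dimer model} $Y$ is the set of perfect matchings of $G$. We view $M\in Y$ as the function which assigns to each $b\in B$ the edge $M(b)\in M$ at $b$, so that $Y$ is a shift of finite type.

Order the edges at the black vertices in a translation-invariant way and define $v(M)$ by \eqref{eq:v}. Explicitly,
\begin{equation}\label{eq:local}
v(M)_w=\sum_{\{e:\,w(e)=w\}}\Bigl(s(e)\,1_{\{e<M(b(e))\}}+\min\{s(e),0\}\,1_{\{e=M(b(e))\}}\Bigr).
\end{equation}
Thus $v\colon Y\longrightarrow\ell^\infty(W,\Z)$ is a sliding block code with $\|v(M)\|_\infty\le\Delta$.

\begin{prop}\label{p:diamond}
Suppose that $s$ is a Kasteleyn signing. If $M,M'\in Y$ are distinct and differ at only finitely many black vertices, then $v(M)-v(M')\in R_d^k\smallsetminus KR_d^k$.
\end{prop}

\begin{proof}
The difference is finitely supported by \eqref{eq:local}. Suppose that $v(M)-v(M')=Ky$ with $y\in R_d^k$. Choose a finite set $B_0\subset B$ which contains the support of $y$ and outside of which $M$ and $M'$ agree. The two matchings pair $B_0$ with the same set $W_0\subset W$. Let $G_0$ be the subgraph induced on $B_0\cup W_0$, with the inherited signs and orders, and let $K_0$, $p_0$ and $v_0$ be the objects of Subsection \ref{ss:fin} for $G_0$.\label{ss:fin}

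Every perfect matching of $G_0$ differs from the restriction of $M$ along disjoint $M$-alternating cycles of $G$, so it has the same sign as that restriction. Hence $G_0$ carries a Kasteleyn signing. The projection $\Z^W\longrightarrow\Z^{W_0}$ sends $p(e)$ to $p_0(e)$ for every edge $e$ of $G_0$, and $K\delta_b$ to $K_0\delta_b$ for every $b\in B_0$. It follows that $v_0(M)-v_0(M')\in K_0\Z^{B_0}$. By Corollary \ref{c:bijection}, $M$ and $M'$ agree on $B_0$, which is a contradiction.
\end{proof}

\section{Dimer covers of the algebraic model}\label{s:covers}

Let $g$ be a multiplier of $P$. The maps \eqref{eq:xi} and \eqref{eq:local} combine to a continuous equivariant map
\begin{equation}\label{eq:pi}
\pi_g=\xi_g\circ v\colon Y\longrightarrow X_K .
\end{equation}

\subsection{Surjectivity of the maps $\pi_g$}

\begin{theo}\label{t:onto}
For every periodic graph $G$ and every multiplier $g$ of its characteristic polynomial, $\pi_g(Y)=X_K$.
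\end{theo}

We shall apply Theorem \ref{t:identity} to finite quotients of $G$. Their matrices have to be nonsingular, and the following lemma arranges this.

\begin{lemm}\label{l:nonzero}
If $m$ is a sufficiently large power of $2$, then $P(\zeta)\ne0$ for all $\zeta\in\Sp^d$ with $\zeta_i^{m^i}=-1$ for $i=1,\dots,d$.
\end{lemm}

\begin{proof}
The number $\zeta_i$ is a primitive root of unity of order $2m^i$. Hence $\mathbb Q(\zeta_1,\dots,\zeta_i)=\mathbb Q(\zeta_i)$ has degree $m^i$, and the monomials $\zeta^\n$ with $0\le n_i<m$ are linearly independent over $\mathbb Q$. For large $m$, a monomial multiple of $P$ involves only such exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:onto}]
Fix $z\in\ell^\infty(W,\Z)$. By Proposition \ref{p:xi} (1) it is enough to show that $\xi_g(z)\in\pi_g(Y)$.

Take $m$ as in Lemma \ref{l:nonzero}. Let $\Gamma\subset\Z^d$ be generated by $m\e_1,m^2\e_2,\dots,m^d\e_d$, and let $\theta\colon\Gamma\longrightarrow\{\pm1\}$ be the character which is $-1$ on each of these generators. Let $B_m$ and $W_m$ be the sets of black and white vertices over the fundamental domain $\prod_i[-m^i/2,m^i/2)$. A function $y$ on $B$ or $W$ is \textit{antiperiodic} if translation by $\gamma\in\Gamma$ multiplies it by $\theta(\gamma)$. Every function on $B_m$ or $W_m$ has a unique antiperiodic extension.

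We give the finite graph $G/\Gamma$ the inherited orders and the following signs: an edge $e$ with $b(e)\in B_m$ and $w(e)\in W_m+\gamma$ receives the sign $s(e)\theta(\gamma)$. The matrix $K_m$ of this signed graph describes the action of $K$ on antiperiodic functions. Its determinant is the product of the numbers $P(\zeta)$ in Lemma \ref{l:nonzero}, and is therefore nonzero. By Theorem \ref{t:identity} there is a perfect matching of $G/\Gamma$ whose vector \eqref{eq:v} is congruent to the restriction of $z$ to $W_m$ modulo $K_m\Z^{B_m}$.

Let $M^{(m)}\in Y$ be the $\Gamma$-periodic lift of this matching, and let $v^{(m)}$ and $z^{(m)}$ be the antiperiodic extensions of the two congruent vectors. Then $v^{(m)}-z^{(m)}=Ky$ for an antiperiodic, hence bounded, integer function $y$. Proposition \ref{p:xi} (2) gives
$$
\xi_g(v^{(m)})=\xi_g(z^{(m)}).
$$
We have $\|v^{(m)}\|_\infty\le\Delta$ and $\|z^{(m)}\|_\infty\le\|z\|_\infty$. If $w\in W_m$ and all neighbours of $w$ lie in $B_m$, then $z^{(m)}_w=z_w$, and $v^{(m)}_w=v(M^{(m)})_w$ by \eqref{eq:local}. Hence $z^{(m)}-z$ and $v^{(m)}-v(M^{(m)})$ tend to $0$ boundedly and coordinate-wise as $m\to\infty$. It follows that $\pi_g(M^{(m)})\to\xi_g(z)$. Since $\pi_g(Y)$ is compact, it contains $\xi_g(z)$.
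\end{proof}

\subsection{Preservation of entropy}

\begin{theo}\label{t:entropy}
Suppose that $s$ is a Kasteleyn signing and that $g$ is a multiplier of $P$.
\begin{enumerate}
\item For every invariant probability measure $\mu$ on $Y$, the measures $\mu$ and $(\pi_g)_*\mu$ have the same entropy;
\item the topological entropy of $Y$ is $\mah(P)$;
\item an invariant probability measure $\mu$ on $Y$ has maximal entropy if and only if $(\pi_g)_*\mu=\lambda_K$.
\end{enumerate}
\end{theo}

Let $Q_N$ be the set of black vertices over $\{-N,\dots,N\}^d$. Since $\Omega$ is summable, we can fix $r\ge R_0$ such that
\begin{equation}\label{eq:r}
|\pi_g(M)_b-\pi_g(M')_b|<1/2\Delta
\end{equation}
whenever $M,M'\in Y$ agree at all black vertices within distance $r$ of $b$. The proof rests on a separation lemma of the kind used for sandpiles in \cite{SV}.

\begin{lemm}\label{l:separated}
If $M,M'\in Y$ agree on $Q_{N+2r}\smallsetminus Q_N$ but not on $Q_N$, then
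$$
|\pi_g(M)_b-\pi_g(M')_b|>1/2\Delta\qquad\text{for some}\enspace b\in Q_{N+r}.
$$
\end{lemm}

\begin{proof}
Let $M''$ agree with $M'$ on $Q_N$ and with $M$ elsewhere. The neighbours of any white vertex lie either all in $Q_{N+2r}$, where $M''$ agrees with $M'$, or all outside $Q_N$, where $M''$ agrees with $M$. Hence $M''\in Y$.

By Propositions \ref{p:diamond} and \ref{p:xi} (3) there is a $b$ with $|\pi_g(M'')_b-\pi_g(M)_b|\ge1/\Delta$. By \eqref{eq:r}, $b\in Q_{N+r}$. But then $M''$ and $M'$ agree within distance $r$ of $b$, and a second application of \eqref{eq:r} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
Divide $\T$ into $2\Delta$ half-open arcs of equal length. Let $\mathcal A$ be the finite partition of $X_K$ according to the arcs containing the coordinates in $Q_0$, and let $\mathcal A_N$ be the join of its translates by $\{-N,\dots,N\}^d$. By Lemma \ref{l:separated}, the restriction of $M$ to $Q_N$ is determined by the restriction of $M$ to $Q_{N+2r}\smallsetminus Q_N$ and the atom of $\mathcal A_{N+r}$ containing $\pi_g(M)$. Therefore
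$$
H_\mu(M|_{Q_N})\le|Q_{N+2r}\smallsetminus Q_N|\log\Delta+H_{(\pi_g)_*\mu}(\mathcal A_{N+r}).
$$
Dividing by $(2N+1)^d$ and letting $N\to\infty$, we see that the entropy of $\mu$ is at most that of $(\pi_g)_*\mu$. The reverse inequality holds for every factor map. This proves (1).

By (1), the variational principle and Proposition \ref{p:haar}, the topological entropy of $Y$ is at most $\mah(P)$. It is at least $\mah(P)$ by Theorem \ref{t:onto}. Assertion (3) now follows from (1) and the uniqueness in Proposition \ref{p:haar}.
\end{proof}

\begin{coro}\label{c:plane}
Let $G$ be a plane graph whose Newton polygon has positive area. Then $P$ has a multiplier, and for every multiplier $g$ the map $\pi_g$ is a continuous equivariant surjection from $Y$ onto $X_K$ with the properties \textup{(1)--(3)} of Theorem \ref{t:entropy}.
\end{coro}

\begin{proof}
Combine Theorem \ref{t:harnack} and Proposition \ref{p:multiplier} with Theorems \ref{t:onto} and \ref{t:entropy}.
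\end{proof}

\subsection{Examples}

\subsubsection{Lozenges}
Join the black vertex $\n$ to the white vertices $\n$, $\n+\e_1$ and $\n+\e_2$, in this order, and let all signs be $+1$. This is the honeycomb lattice, and $K=P=1+u_1+u_2$. The zeros of $P$ in $\Sp^2$ are the two points $(\zeta,\bar\zeta)$ with $\zeta$ a primitive cube root of unity, and $|P|$ is comparable to the distance from them. Hence $(1+u_1+u_1^2)^4/P$ is of class $C^2$, and $g=(1+u_1+u_1^2)^4$ is a multiplier. The map $\pi_g$ is \eqref{eq:lozenge}.

\subsubsection{Dominoes}
The square lattice, acted on by the translations which preserve its two colours, is the plane graph with $K=1+u_1+u_2-u_1u_2$. If we use only the translations in $(2\Z)^2$, it is the plane graph with
$$
K=\begin{pmatrix}1-u_1^{-1}&u_2-1\\1-u_2^{-1}&1-u_1\end{pmatrix},\qquad P=4-u_1-u_1^{-1}-u_2-u_2^{-1}.
$$
By \cite{SV}, $g=(1-u_1)^3$ is a multiplier. Here $X_K$ consists of the pairs $(x,x')$ of conjugate harmonic functions with values in $\T$. The two equations $K(x,x')=0$ prescribe the differences of $x'$, and they are compatible exactly when $P\cdot x=0$. Thus $(x,x')\mapsto x$ maps $X_K$ onto the harmonic model $\{x\in\T^{\Z^2}:P\cdot x=0\}$. Composing with $\pi_g$ we obtain a continuous equivariant surjection from the domino tilings onto the harmonic model, which sends every measure of maximal entropy to Haar measure.

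\subsubsection{Restricted permutations}
For $f\in R_d$, join each black vertex $\m$ to the white vertex $\m+\n$ by $|f_\n|$ edges carrying the sign of $f_\n$. If the coefficients of $f$ lie in $\{0,\pm1\}$, then $Y$ is the shift of all permutations of $\Z^d$ whose displacements lie in the support of $f$ (cf. \cite{SS}). If $f$ has a multiplier, Theorem \ref{t:onto} realizes the inequality between determinant and permanent in \cite{LiS} by a factor map from $Y$ onto $X_f$.

\section{The expansive case}\label{s:expansive}

In this section $G$ is plane and $P$ has no zeros in $\Sp^2$, so that the action on $X_K$ is expansive. An example is the square-octagon graph, for which $P=5+u_1+u_1^{-1}+u_2+u_2^{-1}$ (cf. \cite{KOS}). We take $g=1$, so that $\Omega=K^{-1}$, and write $\pi=\pi_1$.

Let $G_n=G/n\Z^2$, with the inherited signs and orders. We denote by $B_n$, $W_n$, $K_n$ and $v_n$ its vertex sets, its matrix and its map \eqref{eq:v}, and we put $D_n=|\det K_n|>0$. The set $Y_n$ of perfect matchings of $G_n$ is identified with the set of $n\Z^2$-periodic points of $Y$. Let $\mu_n$ be the uniform distribution on $Y_n$. The limit of these measures is the usual dimer measure of \cite{KOS}.

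\begin{theo}\label{t:iso}
Let $\mu$ be a weak limit point of $(\mu_n)$. Then $\pi_*\mu=\lambda_K$, and $\pi$ is injective on a set of full $\mu$-measure. Thus $\pi$ is an isomorphism of the measure-preserving $\Z^2$-actions on $(Y,\mu)$ and $(X_K,\lambda_K)$.
\end{theo}

The proof has two parts. We first show that removing two distant vertices from $G_n$ costs an exponentially small factor. From this we deduce that the presence of a given edge, regarded as a function on $\coker K_n$, is well approximated by boundedly many characters.

\subsection{Counting matchings on tori}

We use Kasteleyn's theorem for the torus in the following form (cf. \cite{Kas2,CR}). \textit{Let a finite bipartite graph be embedded in a torus so that all faces are discs, and let its signing satisfy the face condition. Then two perfect matchings have the same sign if their symmetric difference is homologous to zero modulo $2$.}

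For an edge $e$ of $G_n$ choose a lift whose black end lies over $\{0,\dots,n-1\}^2$, and define $j(e)\in\Z^2$ by requiring that its white end lies over $\{0,\dots,n-1\}^2+nj(e)$. If $L$ is the matrix of a signing of $G_n$ and $\theta\in\{\pm1\}^2$, we write $L^\theta$ for the matrix obtained by multiplying the sign of each edge $e$ by $\theta^{j(e)}$. This does not change the product of the signs around any face. For $j\in(\Z/2)^2$ let $N_j$ be the number of $M\in Y_n$ with $\sum_{e\in M}j(e)\equiv j$. By Kasteleyn's theorem these matchings have a common sign, and hence
\begin{equation}\label{eq:sectors}
N_j=\Bigl|\frac14\sum_\theta\theta^j\det K_n^\theta\Bigr| .
\end{equation}

\begin{lemm}\label{l:count}
$|Y_n|/D_n\to1$ as $n\to\infty$.
\end{lemm}

\begin{proof}
The determinant of $K_n^\theta$ is the product of $P(\zeta)$ over the $n^2$ points $\zeta$ with $\zeta_i^n=\theta_i$. Write $P(\zeta)=\zeta^{\mathbf a}\exp F(\zeta)$ on $\Sp^2$, with $\mathbf a\in\Z^2$ and $F$ real analytic. The Fourier coefficients of $F$ decay exponentially, so the sum of $F$ over these points is $n^2\int F+o(1)$ for every $\theta$. The product of the factors $\zeta^{\mathbf a}$ is $\theta^{n\mathbf a}$ times a sign which does not depend on $\theta$. Therefore $\det K_n^\theta=\theta^{n\mathbf a}(1+o(1))\det K_n$. By \eqref{eq:sectors}, $N_j=(1+o(1))D_n$ for $j\equiv n\mathbf a$, and $N_j=o(D_n)$ for the other three classes.
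\end{proof}

Let $\dist$ denote distance in the flat torus $\R^2/n\Z^2$, and let $Z_n(b,w)$ be the number of perfect matchings of the graph obtained from $G_n$ by deleting $b\in B_n$ and $w\in W_n$.

\begin{prop}\label{p:monomer}
There are constants $C,\eta>0$ such that
$$
Z_n(b,w)\le Ce^{-\eta\dist(b,w)}D_n
$$
for all sufficiently large $n$ and all $b\in B_n$, $w\in W_n$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $G$.

\smallskip\textit{Step 1: reduction to a cofactor.} Choose faces $F_b$ and $F_w$ of $G_n$ incident to $b$ and $w$. Reverse the signs of the edges crossed by a simple dual path from $F_b$ to $F_w$, and call the resulting matrix $K'$. Now attach a new white leaf to $b$ inside $F_b$ and a new black leaf to $w$ inside $F_w$. Each leaf lengthens the boundary walk of its face by $2$ without changing the product of the signs along it. The enlarged graph, with the new signs, therefore satisfies the face condition. It has $Z_n(b,w)$ perfect matchings, and the analogue of \eqref{eq:sectors} gives
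$$
Z_n(b,w)\le\sum_\theta\bigl|\cof_{wb}\bigl((K')^\theta\bigr)\bigr| ,
$$
where $\cof_{wb}$ is the cofactor of the entry $(w,b)$. It is thus enough to bound $|\cof_{wb}(L)|$, where $L$ is the matrix of a signing $s'$ of $G_n$ which satisfies the face condition except possibly at $F_b$ and $F_w$.

Call an open disc in the torus \textit{clean} if its radius is less than $n/2$ and it meets neither $F_b$ nor $F_w$. A cycle in a clean disc bounds a union of faces other than these two, so the product of $ss'$ along it is $1$. On the edges contained in a clean disc the two signings are therefore \textit{gauge equivalent}: $s'(e)=\tau(b(e))s(e)\tau(w(e))$ for some function $\tau$ with values $\pm1$.

\smallskip\textit{Step 2: exponential weights.} We use the weights of Combes and Thomas \cite{CT}. Put $\rho(x)=\eta\dist(x,b)$ for every vertex $x$, and let
$$
A=e^{-\rho}Le^{\rho},\qquad A_0=e^{-\rho}K_ne^{\rho},\qquad\Lambda=\exp\Bigl(\sum_{x\in B_n}\rho(x)-\sum_{x\in W_n}\rho(x)\Bigr),
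$$
where $e^{\pm\rho}$ denote diagonal matrices. Then
\begin{equation}\label{eq:weights}
|\det A_0|=\Lambda D_n,\qquad|\cof_{wb}(A)|=\Lambda e^{\eta\dist(b,w)}|\cof_{wb}(L)|.
\end{equation}
As $K(\zeta)$ is invertible for all $\zeta\in\Sp^2$, there is a $\kappa\in(0,1)$ with $\|K_n\phi\|\ge2\kappa\|\phi\|$ for all $n$ and all $\phi\in\R^{B_n}$, in the Euclidean norm. Since $\|A_0-K_n\|=O(\eta)$, we can fix $\eta>0$ such that $\|A_0\phi\|\ge\kappa\|\phi\|$. The norms of $A$ and $A_0$ are bounded by a constant.

\smallskip\textit{Step 3: $A$ is bounded below away from $b$ and $w$.} Let $\ell$ be a large integer, to be fixed shortly, and let $Q$ run through the $n^2$ translates of the set of black vertices over an $\ell\times\ell$ square. There is an $R=R(\ell)$ with the following property for all large $n$: if $S$ is the set of black vertices within distance $R$ of $b$ or $w$, then for each $Q$ either $Q\subset S$, or all edges at $Q$ lie in a clean disc. In the second case, gauge equivalence shows that $\|A1_Q\phi\|\ge\kappa\|1_Q\phi\|$. In both cases
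\begin{equation}\label{eq:block}
\kappa^2\|1_Q\phi\|^2\le\|A1_Q\phi\|^2+\|1_S1_Q\phi\|^2 .
\end{equation}
The function $A1_Q\phi$ equals $A\phi$ at a white vertex with all its neighbours in $Q$, and it vanishes at a white vertex with no neighbour in $Q$. A given white vertex is of the first kind for at most $\ell^2$ of the sets $Q$, and of neither kind for $O(\ell)$ of them. Summing \eqref{eq:block} over $Q$ and dividing by $\ell^2$ we obtain
$$
\kappa^2\|\phi\|^2\le\|A\phi\|^2+\|1_S\phi\|^2+O(\ell^{-1})\|\phi\|^2 .
$$
We fix $\ell$ so that the last term is at most $\frac12\kappa^2\|\phi\|^2$. Then $|S|$ is bounded by a constant, and the symmetric matrices
$$
H=A^{\mathsf T}A+1_S,\qquad H_0=A_0^{\mathsf T}A_0+1_S
$$
have their spectra in a fixed interval $[\kappa^2/2,\Theta]$.

\smallskip\textit{Step 4: comparison of determinants.} Put $T=1-H/\Theta$ and $T_0=1-H_0/\Theta$. Both have norm at most $\beta=1-\kappa^2/2\Theta<1$, and
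$$
\log\det H-\log\det H_0=-\sum_{j\ge1}\frac1j\tr(T^j-T_0^j).
$$
The diagonal entry of $T^j$ at $x$ involves only edges within distance $C_0j$ of $x$, for a constant $C_0$, and it is unchanged by gauge transformations. It therefore equals the diagonal entry of $T_0^j$ if the disc of radius $C_0j+1$ about $x$ is clean. The number of $x$ for which this disc is not clean is $O(j^2)$; this remains true when the radius is at least $n/2$, as $|B_n|=kn^2$. Hence $|\tr(T^j-T_0^j)|=O(j^2\beta^j)$, and $\det H\le C\det H_0$.

Since $A_0^{\mathsf T}A_0\ge\kappa^2$ and $1_S$ has rank $|S|$,
$$
\det H_0\le(1+\kappa^{-2})^{|S|}(\det A_0)^2 .
$$
On the other hand, $b\in S$. Therefore $\det H\ge\det(A^{\mathsf T}A+1_{\{b\}})$, which is at least the Gram determinant of the columns of $A$ other than $b$. By the Cauchy--Binet formula this Gram determinant is at least $\cof_{wb}(A)^2$. We conclude that $|\cof_{wb}(A)|\le C|\det A_0|$, and \eqref{eq:weights} completes the proof.
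\end{proof}

\subsection{Injectivity of the map $\pi$}

Fix an edge $e_0$ of $G$ with ends $b_0$ and $w_0$, and use the same letters for their images in $G_n$. Let $\varepsilon_n$ be the sign of $\det K_n$, and define functions on $\coker K_n$ by
$$
\phi_n(c)=\varepsilon_n\sum_{\{M\in Y_n:\,e_0\in M,\ v_n(M)\in c\}}\sgn(M),\qquad\Phi_n=1_{\{\phi_n\ge1\}} .
$$

\begin{lemm}\label{l:influence}
For every $w\in W_n$ there are at most $2Z_n(b_0,w)$ cosets $c\in\coker K_n$ with $\Phi_n(c-\delta_w)\ne\Phi_n(c)$.
\end{lemm}

\begin{proof}
Let $\chi$ be a character of $\coker K_n$, and put $C_w=\cof_{wb_0}(K_n^\chi)$ (cf. \eqref{eq:Kchi}). Expanding the cofactor shows that $C_w$ is a sum of $Z_n(b_0,w)$ terms $\pm\chi(c)$, with signs and cosets $c$ that do not depend on $\chi$. It also shows that
$$
\sum_c\phi_n(c)\chi(c)=\varepsilon_ns(e_0)\chi(p(e_0))\,C_{w_0}.
$$
Delete the column $b_0$ from $K_n^\chi$. Either the vector $(C_w)$ is zero, or it spans the left kernel of the remaining matrix. By \eqref{eq:null}, the vector $(\chi_w-1)$ lies in that kernel. In both cases
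$$
(\chi_w-1)\,C_{w_0}=(\chi_{w_0}-1)\,C_w .
$$
The Fourier transform of $\phi_n(\,\cdot-\delta_w)-\phi_n$ is therefore $\varepsilon_ns(e_0)\chi(p(e_0))(\chi_{w_0}-1)C_w$. Hence this function is a signed sum of $2Z_n(b_0,w)$ unit point masses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
We pass to a subsequence along which $\mu_n\to\mu$. By Theorem \ref{t:identity}, the map $Y_n\longrightarrow\coker K_n$ induced by $v_n$ is onto. By Lemma \ref{l:count}, all but a fraction $o(1)$ of the matchings are alone in their coset. Such a matching has sign $\varepsilon_n$, again by Theorem \ref{t:identity}, so that
\begin{equation}\label{eq:alone}
1_{\{e_0\in M\}}=\Phi_n(v_n(M)).
\end{equation}
Moreover, the image of $\mu_n$ on $\coker K_n$ is within $o(1)$ of the uniform distribution in total variation.

For $M\in Y_n$, the periodic extension of $K_n^{-1}v_n(M)$ is a bounded solution of $Ky=v(M)$, and so it equals $\Omega v(M)$. Hence, if $t\in R_2^k$ has the periodization $t_n\in\Z^{B_n}$, and if $h_n=(K_n^{\mathsf T})^{-1}t_n$, then
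\begin{equation}\label{eq:characters}
e^{2\pi i\langle t,\pi(M)\rangle}=e^{2\pi i\langle h_n,v_n(M)\rangle}.
\end{equation}
The right hand side is a character of $\coker K_n$ evaluated at $v_n(M)$.

Suppose that $t\notin K^\dagger R_2^k$. Then the summable function $h=(K^\dagger)^{-1}t$ is not integer-valued. The same is true of its periodization $h_n$ for large $n$, so that the character in \eqref{eq:characters} is nontrivial, and its $\mu_n$-integral tends to $0$. Thus $\pi_*\mu$ annihilates every nontrivial character of $X_K$, which means that $\pi_*\mu=\lambda_K$.

To prove injectivity we expand $\Phi_n=\sum_\chi a_\chi\chi$ on $\coker K_n$, where $|a_\chi|\le1$. Parseval's identity, Lemma \ref{l:influence} and Proposition \ref{p:monomer} give
$$
\sum_\chi|a_\chi|^2|\chi_w-1|^2\le2Ce^{-\eta\dist(b_0,w)}\qquad\text{for every}\enspace w\in W_n .
$$
Put $E(\chi)=\sum_w(1+\dist(b_0,w))|\chi_w-1|^2$. Summing over $w$ we find a constant $C_1$, independent of $n$, with $\sum_\chi|a_\chi|^2E(\chi)\le C_1$. For every $J\ge1$ it follows that
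\begin{equation}\label{eq:tail}
\sum_{\{\chi:\,E(\chi)>J\}}|a_\chi|^2\le C_1/J .
\end{equation}

Now let $E(\chi)\le J$, and write $\chi_w=e^{2\pi ih_w}$ with $h_w\in(-\frac12,\frac12]$. Then $|h_w|^2\le J/(1+\dist(b_0,w))$. The vector $K_n^{\mathsf T}h$ determines $\chi$, is bounded by $\Delta$, and is integer-valued because $\chi$ is trivial on $K_n\Z^{B_n}$. It therefore vanishes outside a neighbourhood of $b_0$ whose radius depends only on $J$. For large $n$ it is the periodization of an element of a finite set $\mathcal S_J\subset R_2^k$ which does not depend on $n$.

By \eqref{eq:alone}, \eqref{eq:characters} and \eqref{eq:tail} there are consequently numbers $a_{n,t}$ with $|a_{n,t}|\le1$ and
$$
\int\Bigl|1_{\{e_0\in M\}}-\sum_{t\in\mathcal S_J}a_{n,t}\,e^{2\pi i\langle t,\pi(M)\rangle}\Bigr|^2d\mu_n(M)\le\frac{C_1}J+o(1).
$$
Along a further subsequence the coefficients converge. Since the integrands are continuous on $Y$, we conclude that $1_{\{e_0\in M\}}$ lies within $(C_1/J)^{1/2}$ of a function of $\pi(M)$ in $L^2(\mu)$. As $J$ is arbitrary, $1_{\{e_0\in M\}}$ agrees $\mu$-a.e. with a Borel function of $\pi(M)$. This holds for each of the countably many edges $e_0$, so $\pi$ has a Borel left inverse on a set of full $\mu$-measure.
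\end{proof}

\section{Conclusions and final remarks}\label{s:conclusions}

(1) We have not proved any injectivity statement for typical matchings when $P$ has zeros in $\Sp^2$, the case which includes lozenges and dominoes. Propositions \ref{p:xi} and \ref{p:diamond} show only that $\pi_g$ separates matchings which differ at finitely many edges, and Theorem \ref{t:entropy} shows that its fibres carry no entropy. The proof of Theorem \ref{t:iso} breaks down at Proposition \ref{p:monomer}, because the matrices $K_n$ are no longer uniformly invertible. We do not know whether the family of all maps $\pi_g$ separates almost all lozenge tilings.

(2) In the situation of Theorem \ref{t:iso}, the dimer configurations acquire the structure of a compact abelian group, defined almost everywhere, for which $\mu$ is Haar measure. Together with \cite{RS}, the theorem also shows that $\mu$ is Bernoulli. The inverse of $\pi$ is obtained here as a limit in $L^2$, and it would be useful to have an algorithm for it. The finite version of this question is whether the bijection in Corollary \ref{c:bijection} can be inverted in polynomial time.

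(3) For a planar graph which is not bipartite, the cokernel of the skew-symmetric Kasteleyn matrix has as many elements as there are \textit{pairs} of perfect matchings. Theorem \ref{t:identity} still applies to this matrix, but terms with odd cycles occur in it with both signs. Our construction therefore does not give a cover of equal entropy in that case.

\end{document}
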